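\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Scalar curvature functions of a symplectic form]{Scalar Curvature Functions of a Fixed Symplectic Form up to Blair's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{almost-K\"ahler metric, prescribed scalar curvature, rearrangement, Nijenhuis energy}

\begin{abstract}
On a closed symplectic manifold of dimension $\geq4$, Blair's formula bounds the mean scalar curvature of a compatible metric by a topological constant, with equality only for K\"ahler metrics. We prove that, among the functions of any given mean, this is the only obstruction to being a scalar curvature outside a bounded subset of $L^1$. The symplectic form is neither deformed nor rescaled. The bounded subset cannot be dispensed with, and $L^1$ cannot be replaced by $L^q$ for any $q>1$.

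We also prove that on a noncompact symplectic manifold every smooth function is the scalar curvature of a compatible metric.
\end{abstract}

\maketitle

\section{Introduction}

Kazdan and Warner \cite{KW} showed that on a closed manifold of dimension $\geq3$ every smooth function which is negative somewhere is a scalar curvature, and that all functions occur as soon as a positive one does. We study the same problem for metrics compatible with a symplectic form.

Let $(M,\omega)$ be a connected symplectic manifold without boundary, of dimension $2n\geq4$. A metric is \emph{compatible} with $\omega$, or almost-K\"ahler, if it has the form $g=\omega(\cdot,J\cdot)$ for an almost-complex structure $J$. We call $\omega$ K\"ahler if some such $J$ is integrable. Let $\Sc(\omega)$ be the set of scalar curvatures $s_g$ of smooth compatible metrics.

All compatible metrics have the volume form $\omega^n/n!$. For closed $M$ we write $\bar f$ for the mean of a function $f$, and $\|f\|_1$ for the mean of $|f|$. With a suitable normalization of the norm of the Nijenhuis tensor $N_J$, Blair's formula (see \cite{AD}) reads
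\begin{equation}\label{blair}
\bar s_g=b(\omega)-\overline{|N_J|^2},\qquad
b(\omega):=4\pi n\,\frac{c_1(\omega)\cdot[\omega]^{n-1}}{[\omega]^n}.
\end{equation}
So a function in $\Sc(\omega)$ has mean at most $b(\omega)$, and equality requires $\omega$ to be K\"ahler.

In the direction of existence, Kim \cite{Ki} proved that $\Sc(\omega)$ always contains a negative function. Kim and Sung \cite[Theorems 1.2 and 6.1]{KS} proved that a function on a closed $M$ which is negative at one point and zero at another lies in $\Sc(c\varphi^*\omega)$, for some $c>0$ and some diffeomorphism $\varphi$ isotopic to the identity. Our main theorem keeps $\omega$ fixed and covers the whole range of means allowed by (\ref{blair}).

\begin{thm}\label{main}
Let $(M,\omega)$ be closed. For each $m\in\mathbb R$ there is a constant $C_m$ such that a smooth function $f$ with $\bar f=m$ and $\|f\|_1\geq C_m$ belongs to $\Sc(\omega)$ if and only if
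\[
m<b(\omega),\qquad\text{or}\qquad m=b(\omega)\ \text{ and $\omega$ is K\"ahler}.
\]
For each $\delta>0$, one constant serves for all $m\leq b(\omega)-\delta$. If $[\omega]$ is rational, one can take
\[
C_m=C(\omega)\Big(1+\frac1{b(\omega)-m}\Big)\qquad\text{for }m<b(\omega).
\]
If $\omega$ is K\"ahler, one constant serves for all $m$.
\end{thm}

Proposition \ref{example} shows that the condition on $\|f\|_1$ cannot be dropped, so that no criterion involving the mean alone describes $\Sc(\omega)$. It also shows that the $L^1$ norm cannot be replaced by an $L^q$ norm with $q>1$.

The theorem rests on a comparison principle which applies to functions of any size. For $0<t\leq1$, let $A_f(t)$ be the smallest average of $f$ over a set filling the fraction $t$ of the volume. Put $A_f(0)=\inf f$. Then $A_f$ is continuous and nondecreasing on $[0,1]$, and $A_f(1)=\bar f$.

\begin{thm}\label{comp}
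Let $(M,\omega)$ be closed and let $f$ be smooth. If $A_f<A_{s_g}$ on $[0,1]$ for some compatible metric $g$, then $f\in\Sc(\omega)$.
\end{thm}

The hypothesis is $C^0$-open, and it holds whenever $f+\epsilon\in\Sc(\omega)$ for a constant $\epsilon>0$. It therefore describes exactly the $C^0$-interior of $\Sc(\omega)$ in $C^\infty(M)$. In particular, membership in this interior depends only on the distribution of $f$. Another consequence is a statement conjectured in \cite{KS}.

\begin{cor}\label{cor}
Let $(M,\omega)$ be closed. Every smooth function which is negative somewhere lies in $\Sc(c\varphi^*\omega)$ for some $c>0$ and some $\varphi$ isotopic to the identity. If $\Sc(\omega)$ contains a positive function, then every smooth function lies in $\Sc(c\omega)$ for some $c>0$.
\end{cor}

Without compactness no obstruction remains. For the Riemannian analogue of the next result, see \cite[Remark 1.1]{TW}.

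\begin{thm}\label{open}
If $(M,\omega)$ is noncompact, then $\Sc(\omega)=C^\infty(M)$.
\end{thm}

The metrics in Theorem \ref{open} need not be complete. In the closed case we have not been able to decide the following.

\begin{question}\label{q}
Can $C_m$ be chosen independently of $m$ for every $\omega$?
\end{question}

As in \cite{KW,KS}, we first rearrange the function and then solve a perturbation problem. Since $\omega$ is fixed, we rearrange by symplectomorphisms, and only weak convergence is available. To lower the scalar curvature we use rapid oscillations. Such lowering goes back to Lohkamp \cite{Lo}, and our oscillations are an almost-K\"ahler version of those used by Touati and Wan \cite{TW} and in the works they cite. To approach $b(\omega)$ we build on Evans's theorem \cite{Ev} that the Nijenhuis energy has infimum zero when $[\omega]$ is rational. We need this for all classes, and for rational classes we need a bound on the scalar curvature as well.

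Section 2 contains the example. Section 3 constructs metrics whose mean scalar curvature is close to $b(\omega)$. Section 4 prepares the rearrangement and perturbation arguments, and the three theorems are proved in Sections 5--7.

\section{Some functions which are not scalar curvatures}

Symplectic forms of the following kind were considered by Dr\u aghici \cite{Dr}.

\begin{prop}\label{example}
There are a closed symplectic $4$-manifold $(M,\omega)$ and a number $m<b(\omega)$ such that the constant $m$ is not in $\Sc(\omega)$. Moreover, the functions of mean $m$ outside $\Sc(\omega)$ are unbounded in $L^q$ for every $q>1$.
\end{prop}

\begin{proof}
Let $M$ be the product of two curves of genus $2$. By LeBrun \cite{Le}, its Yamabe invariant is $-4\pi(2c_1^2)^{1/2}=-16\pi$. By H\"older's inequality, the Yamabe constant of the conformal class of $g$ is at least $-(\int(s_g)_-^2\,d\mathrm{vol}_g)^{1/2}$, where the subscript denotes the negative part. So every metric satisfies
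\begin{equation}\label{lebrun}
\int_M(s_g)_-^2\,d\mathrm{vol}_g\geq(16\pi)^2 .
\end{equation}
Take a K\"ahler form $\omega_0$ and a holomorphic $2$-form $\Theta\neq0$. The forms $\omega_t=\omega_0+t\operatorname{Re}\Theta$ are symplectic, $c_1\cdot[\omega_t]$ is independent of $t$, and $[\omega_t]^2\to\infty$. Hence
\[
b(\omega_t)^2\,\mathrm{Vol}(M,\omega_t)=32\pi^2\frac{(c_1\cdot[\omega_t])^2}{[\omega_t]^2}\longrightarrow0 .
\]
Fix $\omega=\omega_t$ with $t$ large, and choose $m<b(\omega)$ and $\epsilon>0$ such that $(m-\epsilon)^2\mathrm{Vol}(M,\omega)<(16\pi)^2$. By (\ref{lebrun}), no function $f\geq m-\epsilon$ lies in $\Sc(\omega)$. This applies to $f=m$, and to $m-\epsilon$ plus an arbitrarily concentrated nonnegative bump of mean $\epsilon$.
\end{proof}

\section{Surgery along a hypersurface and the total scalar curvature}

In this section all manifolds are closed, and dimension $2$ is allowed. Put $\N(g)=\int|N_J|^2\,\omega^n/n!$, and let $\N(\omega)$ be its infimum over compatible metrics. Note that $\N(cg)=c^{n-1}\N(g)$.

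If $g$ is compatible and $v$ is a $J$-anti-invariant symmetric $2$-tensor, regarded as an endomorphism by means of $g$, then $g\cdot e^v$ is compatible. Every compatible metric arises in this way from a unique $v$; see \cite[Section 4]{KS}. We interpolate between compatible metrics by cutting off $v$.

Following Evans \cite{Ev}, we argue by induction on the dimension, using Donaldson's theorem \cite{Do}. It states that if $\eta$ is a symplectic form with rational class and $J$ is compatible with $\eta$, then for suitable arbitrarily large $k$ the class $k[\eta]$ is Poincar\'e dual to a symplectic submanifold whose tangent spaces are $O(k^{-1/2})$-close to complex subspaces. The surgery that we perform along it is the inflation of Lalonde and McDuff \cite{LM}.

Here is the local model. Let $Y\to D$ be a circle bundle with a connection form $\alpha$ of period $1$ and curvature $d\alpha=\tau$. Suppose that $\sigma_x=\sigma+x\tau$ is symplectic on $D$ for $x$ in an interval $I$. Given a smooth family of $\sigma_x$-compatible metrics $g_x$, with almost-complex structures $J_x$, and a function $\phi(x)>0$, the metric
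\begin{equation}\label{model}
g=g_x+\phi^{-1}dx^2+\phi\,\alpha^2
\end{equation}
on $Y\times I$ is compatible with $\sigma+d(x\alpha)=\sigma_x+dx\wedge\alpha$. If $\phi=4\pi(x_1-x)$ near the right endpoint $x_1$ of $I$, and $g_x$ is smooth up to $x_1$, then collapsing the circles at $x_1$ gives a smooth almost-K\"ahler disc bundle over $D$. In its fibres $x_1-x=\pi|z|^2$.

\begin{lem}\label{collar}
Let $V$ be the density of $\sigma_x^{n-1}$ with respect to a fixed volume form on $D$, and let a prime denote $\partial/\partial x$. The metric (\ref{model}) satisfies
\[
|N_J|^2=|N_{J_x}|^2+\phi\,q_1,\qquad s_g=s_{g_x}-\frac{(V\phi)''}{V}-\phi\,q_2,
\]
where $q_1,q_2$ are smooth functions on $D\times I$ independent of $\phi$. Both vanish on any interval where $\sigma_x=x\tau$ and $J_x$ is independent of $x$.
\end{lem}

\begin{proof}
Let $\xi$ generate the circle action, so that $|\xi|^2=\phi$ and $J\xi=-\phi\,\partial_x$. The bracket of horizontal lifts $X,Z$ has vertical part $-\tau(X,Z)\xi$. Therefore
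\begin{align*}
N_J(X,Z)&=N_{J_x}(X,Z)+\{\tau(X,Z)-\tau(JX,JZ)\}\xi\\
&\qquad+\{\tau(JX,Z)+\tau(X,JZ)\}J\xi,\\
N_J(\xi,X)&=-\phi\,J_x'X .
\end{align*}
This gives the assertions about $N_J$.

A level set of $x$ has scalar curvature $s_Y=s_{g_x}-\frac14\phi|\tau|^2$, where we use the tensor norm of $g_x$. Its mean curvature and second fundamental form satisfy
\[
H=\sqrt\phi\Big(\frac{\phi'}{2\phi}+\frac{V'}V\Big),\qquad
|II|^2=\frac{\phi'^2}{4\phi}+\frac\phi4|g_x'|^2 .
\]
Substituting into $s_g=s_Y-|II|^2-H^2-2\sqrt\phi\,H'$ gives the second formula, with $q_2=\frac14(|g_x'|^2+|\tau|^2)+(V'/V)'$. In the special case of the statement, $|g_x'|^2=|\tau|^2=2(n-1)/x^2$ and $V'/V=(n-1)/x$, so $q_2=0$.
\end{proof}

\begin{prop}\label{energy}
$\N(\omega)=0$ for every closed symplectic manifold.
\end{prop}

\begin{proof}
This is clear for $n=1$. Assume it in dimension $2n-2$, and fix $0<\epsilon<\frac12$. Choose a closed form $\eta$ with rational class so close to $(1-\epsilon)\omega$ that, for $\omega_0=\omega-\eta$, the form $\omega_0/\epsilon$ is $C^1$-close to $\omega$. Then $\N(\omega_0)\leq C\epsilon^{n-1}$ with $C$ independent of $\epsilon$. It is thus enough to prove that $\N(\omega)\leq\N(\omega_0)$.

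Up to scale, both $\eta$ and $\omega_0$ are as close to $\omega$ as we wish. Donaldson's theorem therefore gives a hypersurface $D$ dual to some $k[\eta]$, and an $\omega_0$-compatible structure $J_*$ which preserves $TD$ and is tamed by $\eta$. Put $\sigma=\omega_0|_D$ and $\tau=k\eta|_D$. Then $\tau$ represents the Euler class of the normal bundle. By the symplectic neighborhood theorem, a neighborhood of $D$ in $(M,\omega_0)$ is the model with $I=(-c,0]$. After changing $J_*$ slightly near $D$ and shrinking $c$, we may assume that on this neighborhood $J_*$ is the sum of the horizontal lift of $J_*|_{TD}$ and the complex structure of the fibres. It is still tamed by $\omega_0$ and $\eta$.

Let $\rho>0$. The forms $\sigma_x$ are symplectic for $-c\leq x\leq1/k$, and we claim that there is a smooth family of compatible metrics $g_x$ with
\[
\int_{-c}^{1/k}\N(g_x)\,dx<\rho .
\]
Indeed, the inductive hypothesis gives a family of arbitrarily small energy near each value of $x$. Take finitely many of these, and interpolate between consecutive ones over very short intervals. On these intervals $\N(g_x)$ is bounded independently of their length, which proves the claim.

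Choose an $\omega_0$-compatible metric $g$ with $\N(g)<\N(\omega_0)+\rho$. Near $D$, write the metric (\ref{model}) with $\phi=-4\pi x$ as $g\cdot e^v$. Since $D$ has codimension two, there are logarithmic cutoff functions $0\leq\zeta\leq1$, equal to $1$ near $D$, whose support and Dirichlet integral are arbitrarily small. The Nijenhuis tensor of $g\cdot e^{\zeta v}$ is bounded by $C(1+|d\zeta|)$. So we may assume that $g$ itself is this model metric on $\{x\geq-2c'\}$, for some $c'>0$ which we remain free to decrease.

Now replace $\{x\geq-c'\}$ by the model over $[-c',1/k]$. Take $\phi=-4\pi x$ near $-c'$, $\phi=4\pi(1/k-x)$ near $1/k$, and $0<\phi\leq8\pi c'$ in between. By Lemma \ref{collar}, the resulting metric has energy less than $\N(\omega_0)+3\rho$ if $c'$ is small.

It remains to identify the new symplectic form. Choose a diffeomorphism $\beta:(-c,0]\to(-c,1/k]$ with $\beta'\geq1$, equal to the identity for $x\leq-c'$ and to a translation near $0$. It identifies the new manifold with $M$, and the new form with
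\begin{equation}\label{inflate}
\omega_1=\omega_0+d\big((\beta-x)\alpha\big)=\omega_0+(\beta-x)\tau+(\beta'-1)\,dx\wedge\alpha .
\end{equation}
The added term is $1/k$ times a Thom form of $D$, so $[\omega_1]=[\omega]$. Both $\omega_1$ and $\omega$ tame $J_*$, so Moser's theorem applies to the segment between them. Hence $\N(\omega)=\N(\omega_1)<\N(\omega_0)+3\rho$.
\end{proof}

For rational classes the logarithmic cutoff can be avoided, and the scalar curvature stays under control.

\begin{prop}\label{rate}
If $[\omega]$ is rational, there are a constant $C$ and a smooth family of compatible metrics $g^\lambda$, $\lambda\geq1$, with
\[
|s_{g^\lambda}|\leq C\lambda,\qquad \N(g^\lambda)\leq C/\lambda .
\]
\end{prop}

\begin{proof}
For $n=1$ a constant family will do. For $n\geq2$, rescale $\omega$ so that $[\omega]$ is dual to a symplectic hypersurface $D$, and put $\tau=\omega|_D$. By induction there is a family $\gamma^\lambda$ on $(D,\tau)$ as in the statement. A neighborhood of $D$ is the model with $\sigma_x=x\tau$ and $I=(1-c,1]$. Shrinking $c$, fix a compatible metric on $M$ which is given there by $g_x=x\gamma^1$ and $\phi=4\pi(1-x)$.

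For $\lambda\geq4$, replace this neighborhood by the model over $(1-c,\lambda]$ with the following data.
\begin{itemize}
\item $g_x=x\gamma^{\ell(x)}$, where $\ell(x)\geq1$ is comparable to $x$ uniformly in $\lambda$, equals $1$ for $x\leq2$, and is constant for $x\geq\lambda-1$.
\item $\phi$ equals $4\pi(1-x)$ near $1-c$, a constant $\kappa>0$ on $[2,\lambda-1]$, and $4\pi(\lambda-x)$ near $\lambda$. It is bounded in $C^2$ independently of $\lambda$ and of $\kappa\leq1$.
\end{itemize}
The functions $q_1,q_2$ of Lemma \ref{collar} vanish outside $[2,\lambda-1]$. Choose $\kappa=\kappa(\lambda)$ so small that $|\phi q_2|\leq1$ and $\int\phi q_1\leq1$. Since $|s_{g_x}|\leq C\ell(x)/x$, the new metric has scalar curvature bounded independently of $\lambda$. Its energy is at most
\[
C+\int_{1-c}^{\lambda}x^{n-2}\N(\gamma^{\ell(x)})\,dx\leq C\lambda^{n-2},
\]
because the integrand vanishes for $n=2$ and is $O(x^{n-3})$ for $n\geq3$.

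As in (\ref{inflate}), the new symplectic form is cohomologous to $\lambda\omega$ and tames the almost-complex structure fixed at the start. So it is isotopic to $\lambda\omega$. All the choices, including the Moser isotopy, can be made smoothly in $\lambda$. Pull the metric back, divide it by $\lambda$, and shift the parameter so that it starts at $1$.
\end{proof}

\section{Kazdan--Warner method with a fixed symplectic form}

In the first two lemmas $U$ is either a closed $M$ or a relatively compact connected open subset of $M$. Functions are continuous on $\overline U$. Means, $\|\cdot\|_1$ and $A_f$ refer to $U$, and $|E|$ denotes the fraction of the volume of $U$ filled by $E$. The function $L_f(t):=tA_f(t)$ is the integral over $[0,t]$ of the increasing rearrangement of $f$, so it is convex.

We use Katok's Basic Lemma \cite{Ka} in the following form. Given finite measurable partitions $\{E_i\}$ and $\{F_i\}$ of $U$ with $|E_i|=|F_i|$, there are compactly supported symplectomorphisms $\psi$ of $U$ for which all the numbers $|\psi(E_i)\triangle F_i|$ are arbitrarily small. It yields a symplectic version of a familiar fact about rearrangements; compare Ryff \cite{Ry}.

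\begin{lem}\label{mix}
If $A_f\leq A_h$ and $\bar f=\bar h$, there are compactly supported symplectomorphisms $\psi_k$ of $U$ such that $f\circ\psi_k\wto h$ weakly in $L^p$ for all $p<\infty$.
\end{lem}

\begin{proof}
For large $k$, partition $U$ into sets $E_1,\dots,E_k$ of measure $1/k$ such that, apart from a proportion tending to zero, their diameters tend to zero. Partition $U$ also into sets $F_1,\dots,F_k$ of measure $1/k$ according to increasing values of $f$. Let $h_i$ and $f_j$ be the averages of $h$ on $E_i$ and of $f$ on $F_j$. Then $\|f-\sum f_j1_{F_j}\|_1\leq(\sup f-\inf f)/k$.

The sum of any $r$ of the $h_i$ is at least $kL_h(r/k)\geq kL_f(r/k)=f_1+\dots+f_r$, with equality for $r=k$. By the Hardy--Littlewood--P\'olya theorem, $h_i=\sum_jp_{ij}f_j$ for a doubly stochastic matrix $(p_{ij})$. Subdivide $E_i=\bigcup_jE_{ij}$ and $F_j=\bigcup_iF_{ij}$ with $|E_{ij}|=|F_{ij}|=p_{ij}/k$. Katok's lemma gives $\psi_k$ such that
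\[
\Big\|f\circ\psi_k-\sum_{i,j}f_j1_{E_{ij}}\Big\|_1\longrightarrow0 .
\]
The sum has the same average as $h$ on each $E_i$. So $f\circ\psi_k\to h$ when tested against continuous functions. As the sequence is uniformly bounded, the lemma follows.
\end{proof}

\begin{lem}\label{large}
If $|s|\leq\Lambda$, $\bar f\leq\bar s$ and $\|f\|_1>3\Lambda$, then $A_f<A_s$ on $[0,1)$.
\end{lem}

\begin{proof}
If $\bar f<-\Lambda$, then $A_f\leq\bar f<A_s$. Otherwise $|\bar f|\leq\Lambda$, so the positive and negative parts of $f$ both have mean greater than $\Lambda$. Let $t_0=|\{f<0\}|$. For $t\leq t_0$ we get $A_f(t)\leq A_f(t_0)<-\Lambda\leq A_s(t)$. For $t_0\leq t<1$, the average of $f$ over a set of measure $1-t$ on which it is largest exceeds $\Lambda$. Hence
\[
L_f(t)<\bar f-(1-t)\Lambda\leq\bar s-(1-t)\Lambda\leq L_s(t).\qedhere
\]
\end{proof}

\begin{lem}\label{between}
Let $M$ be closed and suppose $A_f<A_s$ on $[0,1]$. Then there is a smooth function $h<s$ with $A_f\leq A_h$ and $\bar h=\bar f$.
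\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $A_f\leq A_{s-\epsilon}$, and a constant $c$ such that $h_0=\min(s-\epsilon,c)$ has mean $\bar f$. Up to $t=|\{s-\epsilon<c\}|$ we have $L_{h_0}=L_{s-\epsilon}\geq L_f$. From there on $L_{h_0}$ is affine, and $L_{h_0}(1)=L_f(1)$. By convexity $L_f\leq L_{h_0}$ everywhere.

Let $h$ be obtained from $h_0$ by the heat flow of a compatible metric, for so short a time that $h<s$. The heat kernel is doubly stochastic, so $\bar h=\bar h_0$ and $L_h\geq L_{h_0}$.
\end{proof}

We turn to the scalar curvature map $S(g)=s_g$. In Darboux coordinates a compatible metric has determinant $1$, so $\Gamma^k_{kj}=0$ and $g^{ij}\Gamma^k_{ij}=-\partial_lg^{kl}$. It follows that
\begin{equation}\label{darboux}
S(g)=-\partial_i\partial_jg^{ij}+Q_g(\partial g),\qquad Q_g(\partial g)=g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}
Here $Q_g$ is a quadratic form. For a covector $\xi$ and a symmetric tensor $B$, we find in an orthonormal frame
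\begin{equation}\label{wave}
\begin{split}
Q_g(\xi\otimes B)&=\tfrac14\sum_{i,k,l}\{(\xi_iB_{kl})^2-(\xi_lB_{ik}-\xi_kB_{il})^2\}\\
&=-\tfrac14|\xi|^2|B|^2+\tfrac12|B\xi|^2 .
\end{split}
\end{equation}

Let $T$ be the derivative of $v\mapsto S(g\cdot e^v)$ at $v=0$. Its formal adjoint is $T^*u=(\nabla du)^--u\,r_g^-$, where $r_g$ is the Ricci tensor and the superscripts $\pm$ denote the $J$-invariant and $J$-anti-invariant parts. The operator $TT^*$ is elliptic, with principal part $\frac12\Delta^2$ \cite[Lemma 4.4]{KS}.

Fix $p>2n$, and write $\|\cdot\|_p$ and $\|\cdot\|_{-1}$ for the norms of $L^p$ and of the Sobolev space $L^p_{-1}$. On compact sets $L^p_1$ is an algebra and $L^{p/2}\subset L^p_{-1}$. So (\ref{darboux}) gives, for $v$ small in $L^p_1$ and supported in a fixed compact set,
\begin{equation}\label{quad}
\|S(g\cdot e^v)-s_g-Tv\|_{-1}\leq C\|v\|_{L^p_1}^2 .
\end{equation}

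The next lemma takes the place of the implicit function theorem. Let $Z$ be a closed subspace of $L^p$ whose elements are supported in a fixed compact set, and put
\[
K(R,\epsilon)=\{z\in Z:\|z\|_p\leq R,\ \|z\|_{-1}\leq\epsilon\}.
\]
This set is convex and weakly compact. Since the inclusion $L^p\subset L^p_{-1}$ is compact, its weak topology is the topology of $\|\cdot\|_{-1}$.

\begin{lem}\label{fixed}
Suppose that maps $P_1,P_2,\dots,P_\infty$ with values in $Z$ and a constant $C_0>0$ have the following property. For each $R$ and all sufficiently small $\epsilon$, the maps are defined and weakly continuous on $K(R,\epsilon)$, and on this set
\begin{itemize}
\item[(i)] $\|P_k(z)-z\|_p\leq C_0+R/2$ for all large finite $k$;
\item[(ii)] $P_{k_i}(z_i)\wto P_\infty(z)$ whenever $k_i\to\infty$ and $z_i\wto z$;
\item[(iii)] $\|P_\infty(z)-z\|_{-1}\leq C_0\epsilon^2$.
\end{itemize}
Then for each small $\epsilon$, the map $P_k$ has a zero in $K(2C_0,\epsilon)$ for all large $k$.
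\end{lem}

\begin{proof}
Take $R=2C_0$ and $C_0\epsilon<\frac12$. By (ii), (iii) and compactness, $\|z-P_k(z)\|_{-1}\leq\epsilon$ on $K(R,\epsilon)$ for all large $k$. Together with (i), this shows that $z\mapsto z-P_k(z)$ maps $K(R,\epsilon)$ into itself. Schauder's theorem gives a fixed point.
\end{proof}

In each application $z$ determines a function $u$ linearly, with
\begin{equation}\label{ell}
\|u\|_{L^p_4}\leq C\|z\|_p,\qquad\|u\|_{L^p_3}\leq C\|z\|_{-1}.
\end{equation}
The inclusion $L^p_4\subset C^{3,\gamma}$ is compact for small $\gamma>0$. So weak convergence of $z$ implies $C^{3,\gamma}$ convergence of $u$. Also, for fixed $R$, the function $u$ is uniformly small in $C^{3,\gamma}$ on $K(R,\epsilon)$ when $\epsilon$ is small.

\section{Proof of Theorem \ref{comp} and its K\"ahler counterpart}

\begin{proof}[Proof of Theorem \ref{comp}]
Lemmas \ref{between} and \ref{mix} give a smooth function $h<s_g$ and symplectomorphisms $\psi_k$ such that $f_k:=f\circ\psi_k\wto h$. It suffices to show that $f_k\in\Sc(\omega)$ for one $k$. Put $a=s_g-h>0$.

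\smallskip
\emph{The unknown.} For $z\in Z=L^p(M)$, let $w$ be its $L^2$ projection to $\ker T^*$, a finite-dimensional space of smooth functions. Let $u\perp\ker T^*$ solve $TT^*u=z-w$. Then (\ref{ell}) holds, and $\|w\|_{C^2}\leq C\|z\|_{-1}$. Put $v=T^*u$ and $g_v=g\cdot e^v$, so that $z=Tv+w$. By taking $\epsilon$ small we may assume $\|v\|_{C^1}\leq1$ and $\|w\|_{C^2}\leq\frac12\min a$.

\smallskip
\emph{The oscillations.} Choose finitely many Darboux charts and smooth functions $\chi_j$, compactly supported in them, with $\sum\chi_j^2=1$. In the $j$th chart, where $\omega=\sum dx_i\wedge dy_i$, let $\phi_j$ be a positive multiple of $x_1$. Taking these multiples to increase rapidly with $j$, we arrange that $d\phi_i\pm d\phi_j$ has no zero on $\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$ for $i\neq j$.

For any compatible metric the gradients of $x_1$ and $x_2$ span an isotropic plane, so they are independent over $\mathbb C$. Working with $g_v$ and its almost-complex structure $J_v$, project $\nabla x_2$ to the orthogonal complement of the complex line of $\nabla x_1$, and normalize to get a unit vector $e$. Put
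\[
B_j=2|d\phi_j|^{-1}(e\otimes e-J_ve\otimes J_ve).
\]
This tensor is symmetric and $J_v$-anti-invariant, and it depends smoothly on the point and on the value of $v$. It satisfies
\begin{equation}\label{B}
B_j\,d\phi_j=0,\qquad|d\phi_j|^2|B_j|^2=8 .
\end{equation}
With $\theta_j=k^{-1}\sin(k\phi_j)$, define compatible metrics
\[
G_k(z)=g_v\cdot\exp\Big(\sqrt{a-w}\,\sum_j\chi_j\theta_jB_j\Big).
\]
We apply Lemma \ref{fixed} to
\[
P_k(z)=S(G_k(z))-f_k,\qquad P_\infty(z)=S(g_v)-s_g+w .
\]
These maps are affine in the second derivatives of $v$, and so they are weakly continuous. Condition (iii) is (\ref{quad}).

\smallskip
\emph{Condition (i).} In a Darboux chart, the inverse matrix of $G_k$ is a smooth function $\Phi^{\mu\nu}(x,v,w,\theta)$ which does not otherwise involve $k$. It equals $g_v^{\mu\nu}$ at $\theta=0$. The first derivatives of the $\theta_j$ are bounded. By (\ref{darboux}), up to terms bounded independently of $k$, $R$ and $\epsilon$, the function $S(G_k)$ equals
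\[
-\Phi^{\mu\nu}_v\,\partial_\mu\partial_\nu v+k\sum_j\sin(k\phi_j)\,\Phi^{\mu\nu}_{\theta_j}\,\partial_\mu\phi_j\,\partial_\nu\phi_j .
\]
By (\ref{B}), $\Phi^{\mu\nu}_{\theta_j}\partial_\mu\phi_j\partial_\nu\phi_j$ vanishes at $\theta=0$. It is therefore $O(1/k)$, and the second term is bounded too. At $v=\theta=0$, the coefficients of the first term are those of the principal part of $T$. Since the $f_k$ are uniformly bounded, we obtain
\[
|P_k(z)-z|\leq C+C(|v|+k^{-1})|\nabla^2v|,
\]
with $C$ independent of $k$, $R$ and $\epsilon$. This gives (i).

\smallskip
\emph{Condition (ii).} Let $z_k\wto z$, where $k$ runs through a sequence tending to infinity, and let $v,w,B_j$ correspond to $z$. The metrics $G_k=G_k(z_k)$ tend uniformly to $g_v$, so the first term of (\ref{darboux}) converges as a distribution. Moreover
\[
\partial G_k=\partial g_v+\sqrt{a-w}\,\sum_j\chi_j\cos(k\phi_j)\,d\phi_j\otimes B_j+o(1)
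\]
uniformly. By the Riemann--Lebesgue lemma and the choice of the phases, on the relevant supports
\[
\cos(k\phi_j)\wto0,\qquad\cos(k\phi_i)\cos(k\phi_j)\wto\tfrac12\delta_{ij}.
\]
Now (\ref{wave}) and (\ref{B}) give $Q_{G_k}(\partial G_k)\wto Q_{g_v}(\partial g_v)-(a-w)$. Thus $P_k(z_k)$ tends to $S(g_v)-(a-w)-h=P_\infty(z)$ as a distribution. By (i), it does so weakly in $L^p$.

\smallskip
Lemma \ref{fixed} now gives a solution of $S(G_k(z))=f_k$ for large $k$. With the smooth function $w$ regarded as given, this is a quasilinear equation of fourth order for $u\in L^p_4$, whose coefficients are smooth functions of the $3$-jet of $u$. Its symbol is close to that of $TT^*$, so it is elliptic. By Schauder theory $u$ is smooth, and hence so is $G_k(z)$.
\end{proof}

When $\bar f=b(\omega)$ there is no room for oscillations, and we use K\"ahler potentials.

\begin{lem}\label{killing}
A closed K\"ahler $(M,\omega)$ has a compatible K\"ahler metric without nonzero Killing fields.
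\end{lem}

\begin{proof}
Fix a point $o$ and holomorphic coordinates in which the metric is Euclidean at $o$. The covector $d(\Delta^js)(o)$ depends only on the $(2j+5)$-jet of a local potential. Adding to the potential a small homogeneous polynomial $F$ of degree $2j+5$, cut off away from $o$, changes this covector by a fixed nonzero multiple of $d(\Delta_0^{j+2}F)$, where $\Delta_0$ is the Euclidean Laplacian. This can be any small covector.

Doing so successively for $j=0,\dots,2n-1$, we make $s,\Delta s,\dots,\Delta^{2n-1}s$ a coordinate system near $o$. A Killing field annihilates these functions, so it vanishes near $o$ and hence everywhere. Moser's theorem carries the new K\"ahler form back to $\omega$.
\end{proof}

\begin{prop}\label{kahler}
Let $g$ be a compatible K\"ahler metric on a closed $(M,\omega)$, without nonzero Killing fields. If $f$ is smooth, $A_f\leq A_{s_g}$ and $\bar f=\bar s_g$, then $f\in\Sc(\omega)$.
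\end{prop}

\begin{proof}
By Lemma \ref{mix} there are symplectomorphisms with $f_k=f\circ\psi_k\wto f_\infty:=s_g$. Here $T^*u=(\nabla du)^-$, which vanishes only if $J\nabla u$ is Killing. So $\ker T^*$ consists of the constants. Let $Z$ be the space of $L^p$ functions of mean zero. For $z\in Z$, let $u$ be the solution of $-TT^*u=z$ with mean zero.

Let $g_u$ be the K\"ahler metric of $\omega_u=\omega+i\partial\bar\partial u$. Let $\Psi_u$ be the time-one map of the Moser field $-\frac12\operatorname{grad}_{g_{tu}}u$. It is a $C^1$ diffeomorphism which depends continuously on $u\in C^3$, and $\Psi_u^*\omega_u=\omega$. For $1\leq k\leq\infty$ put
\[
P_k(z)=\big(S(g_u)-f_k\circ\Psi_u^{-1}\big)\,\omega_u^n/\omega^n .
\]
This function has mean zero.

Scalar curvature is a smooth map from $L^p_1$ metrics to $L^p_{-1}$, and multiplication $L^p_1\times L^p_{-1}\to L^p_{-1}$ is continuous. In the uniform norm,
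\[
s_g\circ\Psi_u^{-1}=s_g+\tfrac12\langle ds_g,du\rangle+O(\|u\|_{C^2}^2).
\]
We have $g_u=g+(\nabla du)^+$, and diffeomorphism invariance gives $D_gS(\nabla du)=\frac12\langle ds_g,du\rangle$. So the linear part of $P_\infty(z)$ is $-D_gS((\nabla du)^-)=-TT^*u=z$, and (iii) follows. Quasilinearity gives $|P_k(z)-z|\leq C+C|\nabla^2u||\nabla^4u|$, and hence (i).

Weak continuity and (ii) are clear for the term $S(g_u)$. For the other term they follow from
\[
\int\zeta\,(f_k\circ\Psi_u^{-1})\,\omega_u^n=\int(\zeta\circ\Psi_u)\,f_k\,\omega^n,\qquad\zeta\in C^0(M),
\]
because $\zeta\circ\Psi_u$ converges uniformly when $z$ converges weakly.

Lemma \ref{fixed} gives a solution of the elliptic equation $S(g_u)=f_k\circ\Psi_u^{-1}$. If $u\in C^{l,\gamma}$ with $l\geq3$, the right side is in $C^{l-2,\gamma}$, and Schauder theory gives $u\in C^{l+1,\gamma}$. So $\Psi_u^*g_u$ is a smooth compatible metric with scalar curvature $f_k$.
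\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by (\ref{blair}).

Let $\delta>0$. By Proposition \ref{energy} and (\ref{blair}), there is a compatible metric $g$ with $\bar s_g>b(\omega)-\delta$. Put $\Lambda=\max|s_g|$. If $\bar f\leq b(\omega)-\delta$ and $\|f\|_1>3\Lambda$, then Lemma \ref{large} gives $A_f<A_{s_g}$ on $[0,1)$. The same inequality holds at $1$, since $\bar f<\bar s_g$. By Theorem \ref{comp}, $f\in\Sc(\omega)$.

If $[\omega]$ is rational, take $g=g^\lambda$ from Proposition \ref{rate}, with $\lambda$ a sufficiently large fixed multiple of $1+1/\delta$. Then $\Lambda\leq C(1+1/\delta)$.

If $\omega$ is K\"ahler, take $g$ from Lemma \ref{killing}, so that $\bar s_g=b(\omega)$. Suppose $\|f\|_1>3\max|s_g|$. Then $f\in\Sc(\omega)$ follows from Lemma \ref{large}, together with Theorem \ref{comp} when $\bar f<b(\omega)$ and with Proposition \ref{kahler} when $\bar f=b(\omega)$.
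\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Note that $f\in\Sc(c\omega)$ if and only if $cf\in\Sc(\omega)$. By Theorem \ref{comp}, this holds whenever $c\bar f<\min s_g$ for some compatible $g$. If $s_g>0$, take $c$ small. If $\bar f<0$, take any $g$ and $c$ large.

If $f$ is only negative somewhere, there is a diffeomorphism $\varphi$ isotopic to the identity such that $f\circ\varphi^{-1}$ has negative mean \cite[Lemma 4.2]{KS}. Then $f\circ\varphi^{-1}\in\Sc(c\omega)$ for large $c$, and so $f\in\Sc(c\varphi^*\omega)$.
\end{proof}

\begin{remark}
Question \ref{q} has a positive answer for $\omega$ exactly when there are compatible metrics with uniformly bounded scalar curvature and $\N\to0$. The proof above gives one implication. For the other, realize the functions $m+f_0$ as $m\uparrow b(\omega)$, where $f_0$ is a fixed function of mean zero and large norm. We do not know whether the order $1/(b(\omega)-m)$ is optimal for some rational class, or whether it remains valid for irrational ones.
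\end{remark}

\begin{remark}
Let $Z(M,[[\omega]])$ be the supremum of the normalized total scalar curvature over a deformation class, as in \cite{KS}. Question 1.3 of \cite{KS} proposes that the scalar curvatures in the class are all smooth functions if $Z>0$. If $Z\leq0$, they should be the somewhere negative functions, together with $0$ when a scalar-flat metric exists. Corollary \ref{cor} proves the case $Z\leq0$. It reduces the case $Z>0$ to finding one metric of positive scalar curvature in the class.

In dimension $4$ such a metric exists. Indeed, $c_1\cdot[\omega]>0$ forces $M$ to be rational or ruled \cite{Liu,OO}. Then there is only one deformation class \cite{LL}, and it contains a K\"ahler metric of positive scalar curvature \cite{Br}.

In each even dimension $\geq10$ the proposal fails. Wu \cite{Wu} constructed closed aspherical manifolds with $b(\omega)>0$, and these have $Z>0$ by Proposition \ref{energy}. According to \cite{OA}, a closed aspherical manifold has no metric of positive scalar curvature. This also contradicts \cite[Lemma 2.1]{KS}, whose proof assumes that positive total scalar curvature implies a positive Yamabe constant. We have not used that lemma.
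\end{remark}

\section{Proof of Theorem \ref{open}}

On a noncompact manifold, the mean and the $L^1$ norm of a function can be adjusted far away. We first check that there is no cokernel.

\begin{lem}\label{dirichlet}
Let $M$ be noncompact, $g$ a compatible metric, and $W\subset M$ open and relatively compact. Then $TT^*:H^2_0(W)\to H^{-2}(W)$ is an isomorphism.
\end{lem}

\begin{proof}
By G\aa rding's inequality and self-adjointness it suffices to prove injectivity. An element $u$ of the kernel satisfies $T^*u=0$. Its extension by zero solves the same equation on $M$, so it is smooth.

Put $X=J\nabla u$. The equation expresses the symmetric part of $\nabla X$ linearly in terms of $u$ and $X$. As for Killing fields, $\nabla^2X$ is then linear in $(u,X,\nabla X)$. So this triple solves a homogeneous linear ordinary differential equation along every curve. It vanishes outside $\overline W$, and hence everywhere.
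\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Let $f\in C^\infty(M)$. Exhaust $M$ by compact smooth domains $M_j\subset\operatorname{int}M_{j+1}$ such that no component of $M\setminus M_j$ is relatively compact, and put $M_{-1}=M_0=\emptyset$. Suppose that $g$ is a compatible metric with $s_g=f$ near $M_j$. We shall find a compatible metric which has scalar curvature $f$ near $M_{j+1}$ and is arbitrarily close to $g$ in $C^j(M_{j-1})$. Iterating this with summable errors proves the theorem.

In each of the finitely many components of $M\setminus M_j$, choose a connected open set $U$, relatively compact in $M$, which contains the part of the component lying in $M_{j+2}$ and also a ball outside $M_{j+2}$. Choose a smooth function $F$, equal to $f$ near $M_{j+1}$, such that $F-s_g$ is compactly supported in the union of the sets $U$. By changing $F$ in the balls, we arrange that on each $U$ it has the same mean as $s_g$ and satisfies $\|F\|_1>3\sup_U|s_g|$. Lemmas \ref{large} and \ref{mix} give symplectomorphisms $\psi_k$, supported in the union of the sets $U$, such that $F_k=F\circ\psi_k\wto s_g$.

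Let $M'$ be a compact set containing $M_{j+2}$ and all the sets $U$. Let $\chi$ be a compactly supported cutoff function equal to $1$ near $M'$, and let $W$ be a relatively compact open neighborhood of $\operatorname{supp}\chi$. Take for $Z$ the $L^p$ functions supported in $\operatorname{supp}\chi$. For $z\in Z$, solve $TT^*u=z$ on $W$ by Lemma \ref{dirichlet}. Interior estimates give (\ref{ell}) near $\operatorname{supp}\chi$. With $v=\chi T^*u$ and $F_\infty=s_g$, put
\[
P_k(z)=z+\chi\{S(g\cdot e^v)-s_g-Tv\}-(F_k-s_g),\qquad1\leq k\leq\infty .
\]
When $\|v\|_{C^1}\leq1$, the expression in braces is bounded by $C+C|v||\nabla^2v|$, and it is weakly continuous in $z$. This gives (i) and (ii) of Lemma \ref{fixed}, while (iii) is (\ref{quad}). So $P_k$ has a zero for large $k$.

Near $M'$ we have $Tv=z$, so this zero satisfies $S(g\cdot e^v)=F_k$ there, and $v$ is smooth there by ellipticity. Cutting $v$ off outside $M'$, we obtain a smooth compatible metric on $M$ with scalar curvature $F_k$ on $M'$. Its pullback by $\psi_k^{-1}$ has scalar curvature $F$ on $M'$, and hence $f$ near $M_{j+1}$.

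Finally, on $M_j$ we have $\psi_k=\mathrm{id}$, and $u$ solves the fixed elliptic equation $S(g\cdot e^{T^*u})=s_g$. Interior Schauder estimates bound all derivatives of $u$ near $M_{j-1}$, independently of $k$ and of the parameter $\epsilon$ in Lemma \ref{fixed}. Since $u\to0$ in $C^3$ as $\epsilon\to0$, interpolation makes $v$ as small as we wish in $C^j(M_{j-1})$.
\end{proof}

\end{document}
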